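\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{A short construction of the catenoid type solution to the one phase
free boundary problem in $\mathbb{R}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Wei that the one phase
free boundary problem has a smooth axially symmetric solution of catenoid type
in $\mathbb{R}^{n}$ for every $n\geq3$. The solution comes from one
application of the Schauder--Tychonoff theorem to the tangent angle of the
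free boundary, written in conformal coordinates. The other tools are the
Schwarz lemma and linear elliptic theory.
\end{abstract}

\section{Introduction and main results}

Harmonic functions with overdetermined boundary data occur in the theory of
jets and cavities, in electrostatics and in shape optimization. The model case
is the one phase problem, which asks for a continuous function
$u:\mathbb{R}^{n}\rightarrow[0,\infty)$ such that
\begin{equation}
\left\{
\begin{array}{ll}
\Delta u=0 & \text{in }\Omega:=\{u>0\},\\
|\nabla u|=1 & \text{on }\partial\Omega.
\end{array}
\right.  \label{free}
\end{equation}
Its variational theory goes back to Alt and Caffarelli \cite{AC}. We call a
solution smooth if $\Omega$ is a smooth domain and
$u\in C^{\infty}(\overline{\Omega})$.

\medskip

Half spaces and exteriors of balls carry elementary solutions. In the plane,
Hauswirth, H\'{e}lein and Pacard \cite{HHP} found a solution with a neck. It
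is given by
\begin{equation}
u(\zeta+\sinh\zeta)=\Re\cosh\zeta,\qquad|\Im\zeta|<\frac{\pi}{2}.
\label{hairpin}
\end{equation}
See \cite{KLT,Tr} for its place in the classification of planar solutions, and
\cite{JK} for its role as a local model.

\medskip

An analogue of \eqref{hairpin} in higher dimensions was conjectured in
\cite[Remark 2.4]{HHP} and constructed by Liu, Wang and Wei \cite{LWW}.
Recently Fern\'{a}ndez-Real, Florit-Simon and Serra \cite{FFS} determined its
expansion at infinity, and Liu, Wang, Wei and Yang \cite{LWWY} proved that it
is unique and nondegenerate. Both papers take existence from \cite{LWW}, and
we know of no other construction. Our aim is to give a short and direct one.

\medskip

We write $X=(x',z)\in\mathbb{R}^{n-1}\times\mathbb{R}$ and $r=|x'|$.

\begin{theorem}[Liu--Wang--Wei]
\label{main}For every $n\geq3$, problem \eqref{free} has a smooth solution $u$
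with the following properties.\newline
(I) $u$ is a function of $r$ and $|z|$.\newline
(II) $\Omega=\mathbb{R}^{n}\setminus\{r\geq1,\ |z|\leq g(r)\}$, where $g$ is
continuous on $[1,\infty)$ and smooth on $(1,\infty)$, $g(1)=0$, and
\begin{equation}
\lim_{r\rightarrow\infty}r^{n-2}g'(r)\ \text{ exists in }[0,\infty).
\label{lim}
\end{equation}
(III) $\partial_{z}u>0$ in $\Omega\cap\{z>0\}$ and $\partial_{r}u<0$ in
$\Omega\cap\{r>0\}$.
\end{theorem}

\begin{remark}
The proof also shows that $|\nabla u|\leq1$ and that $g$ is strictly
increasing and strictly concave. By \cite[Remarks 1.4 and 1.5]{FFS}, $g'$ is
in fact of order $r^{1-n}$, so the limit in \eqref{lim} is zero. We do not use
this.
\end{remark}

The basic obstacle is that the solution does not minimize the energy. In
\cite{LWW} it is reached from mountain pass solutions of a regularized problem
with two free boundaries in a bounded cylinder. Three successive limits are
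then taken. They require sharp energy estimates, the regularity theory of free
boundaries and a uniform asymptotic analysis of the ends.

\medskip

We instead keep the form of \eqref{hairpin} and look for a conformal map $F$
from a strip onto the meridian section of $\Omega$. Fixing the strip and
$F'(0)$ fixes the size of the neck. The unknown is the tangent angle $\theta$
of the free boundary, which we confine to $[0,\pi/2]$. Each such $\theta$
determines $F$, a domain, and a monotone positive harmonic function $u$ in that
domain. If $U$ is the pullback of $u$ to the strip, the free boundary condition
reads $|F'|=|\nabla U|$. We use this equation to define a new conformal map,
and cut its angle off to $[0,\pi/2]$. Two observations make the scheme work.
First, the restriction on the angle alone yields a H\"{o}lder bound for
$\log|\nabla U|$ on the boundary, so there is a fixed point. Second, Hopf's
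lemma shows that the cutoff is inactive at a fixed point. The argument is the
same in all dimensions.

\medskip

Several ingredients are classical. The tangent angle was used as the unknown
of a planar free boundary problem by Levi-Civita \cite{LC}, and topological
existence proofs for conformal maps with a nonlinear boundary condition are
due to Leray \cite{Le} and Beurling \cite{Be}. A conformal map onto a meridian
section, with the resulting weighted equation, is used for a different
overdetermined problem in \cite{Zh}. We obtain monotonicity by the reflection
method of Alexandrov and Serrin \cite{Se}. The last step, from $|\nabla
u|\leq1$ to the sign of the mean curvature and then to \eqref{lim}, follows
ideas of \cite{CJK} and \cite{LWW}. No result of these papers is assumed.

\medskip

Section \ref{Sec2} introduces the domains and proves the main estimate for
$F$. Section \ref{Sec3} treats their harmonic functions. In Section \ref{Sec4}
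we find the fixed point and verify the free boundary condition. Theorem
\ref{main} is proved in Section \ref{Sec5}.

\section{Conformal coordinates for a family of axially symmetric
domains\label{Sec2}}

Throughout, $m=n-2$, and $c,C$ are positive constants depending only on $n$.
We work with a strip, a quarter of it, and a cylinder:
\begin{gather*}
S=\{\zeta=\xi+i\eta:|\eta|<\pi/2\},\qquad Q=S\cap\{\xi>0,\ \eta>0\},\\
\Sigma=\{(y,\xi)\in\mathbb{R}^{n-1}\times\mathbb{R}:|y|<\pi/2\}.
\end{gather*}
A function on $S$ which is even in $\eta$ is identified with a function on
$\Sigma$ by putting $\eta=|y|$. In both $S$ and $\Sigma$, $d$ denotes the
distance to the boundary. For a function $\varphi$ on a subset of a Euclidean
space, let
\[
[\varphi]=\sup_{0<|a-b|\leq4}\frac{|\varphi(a)-\varphi(b)|}{|a-b|^{1/2}}.
\]
We recall three standard facts.

\medskip

\noindent(A) \emph{If $|\nabla\varphi|\leq Bd^{-1/2}$ in $S$ or in $\Sigma$,
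then $[\varphi]\leq CB$.} To see this for nearby $a,b$, move both points a
distance $|a-b|$ away from the boundary, join them, and integrate along the
resulting path.

\medskip

\noindent(B) (Privalov's theorem.) \emph{If $\varphi:\partial S\rightarrow
\mathbb{R}$ and $[\varphi]<\infty$, then the Poisson integral of $\varphi$ is
the real part of a function $f$, holomorphic in $S$ and continuous on
$\overline{S}$, with $[f]\leq C[\varphi]$.} Indeed, $\varphi$ grows at most
linearly. The Poisson kernel with pole $a=t\pm i\pi/2$ is
$\frac{1}{2\pi}\cos\eta/(\cosh(\xi-t)\mp\sin\eta)$, and its gradient is at most
$C|\zeta-a|^{-2}e^{-|\zeta-a|/2}$. Subtracting from $\varphi$ its value at a
boundary point nearest to $\zeta$ gives $|f'|\leq C[\varphi]d^{-1/2}$, and (A)
applies.

\medskip

\noindent(C) \emph{Let $D$ be an open subset of a half space of
$\mathbb{R}^{n}$. If $w\in C(\overline{D})$ is bounded, subharmonic in $D$ and
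nonpositive on $\partial D$, then $w\leq0$.} Indeed, $w^{+}$ extended by zero
is subharmonic in $\mathbb{R}^{n}$, and the mean value inequality on large
balls gives $\sup w^{+}\leq\frac{1}{2}\sup w^{+}$.

\begin{definition}
A function $\theta:\mathbb{R}\rightarrow\mathbb{R}$ is admissible if it is
odd, $[\theta]<\infty$, and $0\leq\theta\leq\pi/2$ on $[0,\infty)$.
\end{definition}

Let $\theta$ be admissible. Let $f$ be the holomorphic function with $f(0)=0$
whose imaginary part is the Poisson integral of the data $\pm\theta(\xi)$ on
$\eta=\pm\pi/2$. By (B), $[f]<\infty$. Put
\[
F(\zeta)=Z(\zeta)+iR(\zeta):=\int_{0}^{\zeta}e^{f}.
\]
The function $\Im f$ is odd in $\xi$ and in $\eta$. Hence $Z$ is odd in $\xi$
and even in $\eta$, while $R$ is even in $\xi$ and odd in $\eta$. By the
maximum principle, $|\Im f|<\pi/2$ in $S$ and $\Im f\geq0$ in $Q$. Therefore
\begin{equation}
R_{\eta}=Z_{\xi}=\Re F'>0\ \text{ in }S,\qquad
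R_{\xi}=-Z_{\eta}=\Im F'\geq0\ \text{ in }Q. \label{signs}
\end{equation}

The next estimate is the source of compactness. Its constants do not depend on
$[\theta]$.

\begin{lemma}
\label{key}We have $F'\geq c$ on the real axis, and
$|\nabla\log(R/\eta)|\leq Cd^{-1/2}$ in $S$.
\end{lemma}

\begin{proof}
Consider $G=(F')^{2}/\cosh\zeta$. Since $\Re\cosh\zeta>0$ in $S$, the function
$\arg G=2\Im f-\arg\cosh\zeta$ is bounded and harmonic. Except at the two
points $\pm i\pi/2$, its boundary values are
\[
\pm\Big(2\theta(\xi)-\frac{\pi}{2}\operatorname{sgn}\xi\Big)
\in\Big[-\frac{\pi}{2},\frac{\pi}{2}\Big].
\]
As $G(0)=1$, it follows that $G$ maps $S$ into the right half plane. The
Schwarz--Pick lemma gives $|G'|\leq\Re G/\cos\eta\leq|G|/\cos\eta$. Integrating
in $\eta$, we get $|G(\xi+i\eta)|\leq2G(\xi)/\cos\eta$. Since
$|\cosh\zeta|\leq\cosh\xi$,
\begin{equation}
|F'(\xi+i\eta)|\leq Cd^{-1/2}F'(\xi). \label{half}
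\end{equation}

Next, $R/\eta=\int_{0}^{1}\Re F'(\xi+it\eta)\,dt$, and $\Re F'$ is positive
and harmonic in $S$. Harnack's inequality and the interior gradient estimate
give
\[
cF'(\xi)\leq R/\eta\leq CF'(\xi),\qquad|\nabla(R/\eta)|\leq CF'(\xi)
\qquad\text{for }|\eta|\leq1.
\]
This proves the second assertion for $|\eta|\leq1$. For $|\eta|>1$ it follows
from \eqref{half}, because $|\nabla R|=|F'|$ and
$|R|\geq R(\xi+i)\geq cF'(\xi)$. Finally, \eqref{signs} and $F'(0)=1$ give
$CF'(\xi)\geq R(\xi+i)\geq R(i)\geq c$.
\end{proof}

We now rotate $F(S)$ about the real axis. Define
\[
\Phi(y,\xi)=\Big(R(\xi+i|y|)\frac{y}{|y|},\ Z(\xi+i|y|)\Big),\qquad
\Omega_{\theta}=\Phi(\Sigma).
\]
Since $R/\eta$ and $Z$ are real analytic and even in $\eta$, they are smooth
functions on $\Sigma$, including its axis. So is $\Phi$.

\begin{lemma}
\label{domain}$\Omega_{\theta}$ is a $C^{1}$ domain, and
$\Phi:\overline{\Sigma}\rightarrow\overline{\Omega}_{\theta}$ is a $C^{1}$
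diffeomorphism. Moreover,
\begin{equation}
\mathbb{R}^{n}\setminus\Omega_{\theta}=\bigcup_{\xi\geq0}
\big\{r\geq R(\xi+i\pi/2),\ |z|\leq Z(\xi+i\pi/2)\big\}. \label{zero}
\end{equation}
In particular, a point of $\Omega_{\theta}$ stays in $\Omega_{\theta}$ when
$r$ is decreased or $|z|$ is increased.
\end{lemma}

\begin{proof}
On $\overline{S}$, $F'$ is continuous, never zero, and has nonnegative real
part. Its average over any segment is therefore nonzero: if the real part of
the average vanishes, then $F'$ is purely imaginary on the segment, and
$\Im F'$ has a fixed sign there. So $F$ is injective on $\overline{S}$.

By Lemma \ref{key} and $[f]<\infty$, we have $\inf_{S}|F'|>0$. In
$\overline{Q}$, $\partial_{\xi}(Z+R)\geq|F'|$. Hence $F$ is a proper $C^{1}$
embedding of $\overline{S}$, and $F(S)$ is the component of
$\mathbb{C}\setminus F(\partial S)$ containing the real axis. Along the half
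line $\xi\geq0$, $\eta=\pi/2$, both $R$ and $Z$ are nondecreasing, they start
from $R>0$ and $Z=0$, and $R+Z\rightarrow\infty$. With the symmetries of $F$,
this gives \eqref{zero}. On the axis, $D\Phi=F'(\xi)I$ is invertible.
\end{proof}

Let $u$ be axially symmetric and $U=u\circ\Phi$. Since
$\Delta u=u_{rr}+u_{zz}+mu_{r}/r$ and $F$ is conformal, we have
$|\nabla U|=|F'|\,|\nabla u|\circ\Phi$ and
\[
|F'|^{2}(\Delta u)\circ\Phi
=U_{\xi\xi}+U_{\eta\eta}+\frac{m}{R}\nabla R\cdot\nabla U=LU.
\]
Here $L$ is the following operator in the $n$ dimensional cylinder $\Sigma$:
\[
LU=A^{-1}\operatorname{div}(A\nabla U)=\Delta U+\nabla\log A\cdot\nabla U,
\qquad A=(R/\eta)^{m}.
\]
Its coefficients are smooth in $\Sigma$, so it obeys the strong maximum
principle. By Lemma \ref{key} and (A),
\begin{equation}
|\nabla\log A|\leq Cd^{-1/2},\qquad[\log A]\leq C. \label{coef}
\end{equation}

\section{Positive harmonic functions in $\Omega_{\theta}$\label{Sec3}}

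In this section $\theta$ is any admissible function. We begin with two local
estimates. Write $\Sigma_{\rho}(s)=\Sigma\cap\{|\xi-s|<\rho\}$.

\begin{lemma}
\label{local}Let $U\geq0$ be continuous on $\overline{\Sigma_{3}(s)}$, with
$LU=0$ in $\Sigma_{3}(s)$ and $U=0$ for $|y|=\pi/2$. Then
\begin{equation}
U(y,s)\geq c\,U(0,s)\,d(y). \label{lower}
\end{equation}
If in addition $U(y,\xi)\leq U(0,\xi)$ in $\Sigma_{3}(s)$, then
\begin{equation}
\Vert U\Vert_{C^{1,1/2}(\overline{\Sigma_{1}(s)})}\leq C\,U(0,s).
\label{upper}
\end{equation}
\end{lemma}

\begin{proof}
Let $w=d+d^{5/4}-(\xi-s)^{2}$. By \eqref{coef}, there is
$d_{0}=d_{0}(n)\in(0,1/2)$ such that
\[
Lw\geq\tfrac{5}{16}d^{-3/4}-Cd^{-1/2}>0\quad\text{in }
N:=\Sigma_{1}(s)\cap\{d<d_{0}\}.
\]
On $\partial N$ we have $w\leq1$ where $d=d_{0}$, and $w\leq0$ elsewhere. By
Harnack's inequality,
\begin{equation}
cU(0,s)\leq U\leq CU(0,s)\quad\text{in }\Sigma_{2}(s)\cap\{d\geq d_{0}\}.
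\label{harnack}
\end{equation}
The maximum principle gives $U\geq cU(0,s)w$ in $N$, and \eqref{lower} follows.

Under the additional hypothesis, \eqref{harnack} gives $U\leq CU(0,s)$ in all
of $\Sigma_{2}(s)$. Testing the equation with $(U-\varepsilon)^{+}\chi^{2}$,
where $\chi$ is a cutoff in $\xi$, shows that $U\in W^{1,2}(\Sigma_{2}(s))$.
By \eqref{coef}, $a=A/A(0,s)$ satisfies $a\geq c$ and
$\Vert a\Vert_{C^{1/2}}\leq C$ in $\Sigma_{2}(s)$. For such a coefficient, the
boundary Schauder estimate \cite[Corollary 8.36]{GT} states that a weak
solution of $\operatorname{div}(a\nabla U)=0$ which vanishes for $|y|=\pi/2$
satisfies
$\Vert U\Vert_{C^{1,1/2}(\overline{\Sigma_{1}(s)})}\leq C\sup_{\Sigma_{2}(s)}|U|$.
This is \eqref{upper}.
\end{proof}

\begin{proposition}
\label{harmonic}There is exactly one function
$U=U_{\theta}\in C(\overline{\Sigma})$, depending only on $|y|$ and $|\xi|$,
such that
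\begin{equation}
\left\{
\begin{array}{l}
LU=0\ \text{ and }\ 0\leq U(y,\xi)\leq U(0,\xi)\ \text{ in }\Sigma,\\
U=0\ \text{ on }\partial\Sigma,\qquad U(0,0)=1.
\end{array}
\right.  \label{P}
\end{equation}
The harmonic function $u=u_{\theta}:=U\circ\Phi^{-1}$ is positive in
$\Omega_{\theta}$ and satisfies
\begin{equation}
u_{r}\leq0\ \text{ in }\Omega_{\theta},\qquad
u_{z}\geq0\ \text{ in }\Omega_{\theta}\cap\{z>0\}. \label{mono}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} For $k\geq1$, let $D_{k}=\Omega_{\theta}\cap\{r<k\}$ and
$\varphi_{k}=\min\{(|z|-k)^{+},1\}$. The domain $D_{k}$ has an exterior cone
at each boundary point. Perron's method, with subsolution $0$ and
supersolution $k^{2}-r^{2}$, gives a bounded positive solution
$u_{k}\in C(\overline{D}_{k})$ of
\[
-\Delta u_{k}=\varphi_{k}\ \text{ in }D_{k},\qquad
u_{k}=0\ \text{ on }\partial D_{k}.
\]
It is unique by (C), so it depends only on $r$ and $|z|$.

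Let $H$ be either $\{x_{1}>t\}$ or $\{z<t\}$, where $t>0$, and let $X^{\ast}$
be the reflection of $X$ in $\partial H$. For $X\in H$, the reflection does
not increase $r$ and does not decrease $|z|$. So for $X\in D_{k}\cap H$ we have
$X^{\ast}\in D_{k}$, by Lemma \ref{domain}, and
$\varphi_{k}(X^{\ast})\geq\varphi_{k}(X)$. Thus $u_{k}(X)-u_{k}(X^{\ast})$ is
subharmonic in $D_{k}\cap H$ and nonpositive on its boundary. By (C) it is
nonpositive. Differentiating on $\partial H$, we find that $u_{k}$ satisfies
\eqref{mono} in $D_{k}$.

Put $U_{k}=u_{k}\circ\Phi/u_{k}(0)$. On any given bounded part of
$\overline{\Sigma}$, $U_{k}$ is defined and satisfies \eqref{P} once $k$ is
large. Indeed, by \eqref{signs},
\[
u_{k}(0)\,\partial_{\eta}U_{k}
=R_{\eta}\,\partial_{r}u_{k}+Z_{\eta}\,\partial_{z}u_{k}\leq0
\]
in the corresponding part of $Q$. By \eqref{harnack} and \eqref{upper}, a
subsequence converges in $C_{loc}^{1}(\overline{\Sigma})$. The limit satisfies
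\eqref{P} and \eqref{mono}. Any solution of \eqref{P} is positive in $\Sigma$
by the strong maximum principle.

\emph{Uniqueness.} Let $U,V$ be two solutions. Put
$\mu=\inf_{\Sigma}V/U\in[0,1]$ and $W=V-\mu U\geq0$. For $s>0$, apply
\eqref{lower} to $W$ and \eqref{upper} to $U$. This gives
\[
W\geq c\,\frac{W(0,s)}{U(0,s)}\,U
\]
on the two sections $\xi=\pm s$, and hence in $\Sigma_{s}(0)$ by the maximum
principle. Since $\inf_{\Sigma}W/U=0$, we conclude that
$V(0,s)/U(0,s)\rightarrow\mu$ as $s\rightarrow\infty$. In the same way,
$U(0,s)/V(0,s)\rightarrow\mu':=\inf_{\Sigma}U/V\in[0,1]$. Thus $\mu\mu'=1$, so
$\mu=\mu'=1$ and $U=V$.
\end{proof}

\section{A fixed point problem for the tangent angle\label{Sec4}}

We need an admissible $\theta$ for which $|\nabla U_{\theta}|/|F'|$ is
constant on $\partial S$. Given $\theta$, put
\[
\tau=\log|\nabla U_{\theta}|\quad\text{on }\partial S.
\]
By \eqref{lower}, $|\nabla U_{\theta}|\geq cU_{\theta}(0,\xi)$ at
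$\xi\pm i\pi/2$. With \eqref{upper} and \eqref{harnack}, this gives
\begin{equation}
[\tau]\leq C,\qquad|\tau|\leq C(1+|\xi|). \label{tau}
\end{equation}
Let $\tilde{f}$ be the holomorphic function whose real part is the Poisson
integral of $\tau$, with $\Im\tilde{f}(0)=0$. By (B),
\begin{equation}
[\tilde{f}]\leq M, \label{M}
\end{equation}
where $M$ depends only on $n$. Since $\Re\tilde{f}$ is even in $\xi$ and in
$\eta$, $\Im\tilde{f}$ is odd in both. In particular $\Im\tilde{f}$ vanishes
on the real axis, so it is bounded. We define $T\theta$ to be the odd function
with
\[
T\theta(\xi)=\min\Big\{\big(\Im\tilde{f}(\xi+i\pi/2)\big)^{+},\
\frac{\pi}{2}\Big\}\qquad\text{for }\xi\geq0.
\]

\begin{lemma}
\label{fixed}There is an admissible $\theta$ with $T\theta=\theta$.
\end{lemma}

\begin{proof}
Let $K$ be the set of admissible $\theta$ with $[\theta]\leq2M$. It is a
nonempty compact convex subset of $C(\mathbb{R})$, with the topology of
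locally uniform convergence, and $T(K)\subset K$ by \eqref{M}. The
Schauder--Tychonoff theorem \cite{Ty} says that a continuous map of a nonempty
compact convex subset of a Hausdorff locally convex space into itself has a
fixed point. So we only have to check continuity.

Let $\theta_{j}\rightarrow\theta$ in $K$. By the Poisson formula,
$f_{j}\rightarrow f$ locally uniformly in $S$, and so $A_{j}\rightarrow A$
locally uniformly in $\Sigma$. By \eqref{harnack} and \eqref{upper}, the
sequence $U_{\theta_{j}}$ is precompact in $C_{loc}^{1}(\overline{\Sigma})$.
Every limit point satisfies \eqref{P} for $\theta$, and therefore equals
$U_{\theta}$. Hence $\tau_{j}\rightarrow\tau$ pointwise. By \eqref{tau} and
dominated convergence, $\tilde{f}_{j}\rightarrow\tilde{f}$ in $S$. By
\eqref{M}, the convergence is locally uniform on $\overline{S}$. Thus
$T\theta_{j}\rightarrow T\theta$.
\end{proof}

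We now show that the cutoff in the definition of $T$ has no effect at a fixed
point.

\begin{proposition}
\label{bernoulli}If $T\theta=\theta$, then $\tilde{f}-f$ is constant, and
$|\nabla u_{\theta}|$ equals a positive constant $\lambda$ on
$\partial\Omega_{\theta}$. Moreover, $\Omega_{\theta}$ is smooth and
$u_{\theta}\in C^{\infty}(\overline{\Omega}_{\theta})$.
\end{proposition}

\begin{proof}
Write $u=u_{\theta}$ and $\tilde{f}-f=q+i\delta$. On $\partial S$,
\[
q=\log|\nabla U_{\theta}|-\log|F'|=\log|\nabla u|\circ\Phi.
\]
The function $\delta$ is bounded and harmonic, and it vanishes for $\xi=0$ and
for $\eta=0$. On the remaining side $E=\{\xi>0,\ \eta=\pi/2\}$ of $Q$, the
equation $T\theta=\theta$ shows that
\[
\theta=\pi/2\ \text{ where }\delta>0,\qquad\theta=0\ \text{ where }\delta<0.
\]
So $\theta$ is constant near any point of $E$ at which $\delta\neq0$. Near such
a point $f$ extends holomorphically by reflection. Hence $U_{\theta}$, and then
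$\tilde{f}$, are smooth up to the boundary there.

Suppose that $\delta\not\equiv0$ in $Q$. There are two cases.

\emph{Case 1: $\delta>0$ somewhere in $Q$.} For small $\varepsilon>0$, the
harmonic function $\delta-\varepsilon\xi$ has a positive maximum over
$\overline{Q}$, attained at some $\zeta_{0}\in E$. Hopf's lemma and the
Cauchy--Riemann equations give
$q_{\xi}(\zeta_{0})=\delta_{\eta}(\zeta_{0})>0$. On the other hand,
$\theta=\pi/2$ near $\zeta_{0}$. The corresponding piece of
$\partial\Omega_{\theta}$ is horizontal, $r$ increases with $\xi$ along it, and
$\Omega_{\theta}$ lies above it. On this piece $|\nabla u|=u_{z}$ and
$u_{r}=0$, while $u_{r}\leq0$ above it by \eqref{mono}. Hence
$\partial_{r}|\nabla u|=u_{rz}\leq0$ there. This means $q_{\xi}(\zeta_{0})\leq0$,
a contradiction.

\emph{Case 2: $\delta<0$ somewhere in $Q$.} For small $\varepsilon>0$,
$\delta+\varepsilon\xi$ has a negative minimum at some $\zeta_{0}\in E$, and
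$q_{\xi}(\zeta_{0})=\delta_{\eta}(\zeta_{0})<0$. Now $\theta=0$ near
$\zeta_{0}$. The corresponding piece of $\partial\Omega_{\theta}$ is vertical,
$z$ is positive and increases with $\xi$ along it, and $\Omega_{\theta}$ lies
on the side of smaller $r$. On this piece $|\nabla u|=-u_{r}$ and $u_{z}=0$,
while $u_{z}\geq0$ inside by \eqref{mono}. Hence
$\partial_{z}|\nabla u|=-u_{rz}\geq0$ there. This means
$q_{\xi}(\zeta_{0})\geq0$, again a contradiction.

Therefore $\delta\equiv0$ and $q$ is constant.

It remains to prove smoothness. Suppose that
$f\in C_{loc}^{k,1/2}(\overline{S})$, as we know for $k=0$. Then the
coefficients of $L$ are in $C_{loc}^{k,1/2}(\overline{\Sigma})$. Linear
Schauder theory gives $U_{\theta}\in C_{loc}^{k+2,1/2}(\overline{\Sigma})$, so
$\tau\in C_{loc}^{k+1,1/2}$ and
$\tilde{f}\in C_{loc}^{k+1,1/2}(\overline{S})$. Since $\tilde{f}-f$ is
constant, induction shows that $f$, $\Phi$ and $U_{\theta}$ are smooth up to
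the boundary.
\end{proof}

\section{Asymptotic behavior of the free boundary and the proof of Theorem
\ref{main}\label{Sec5}}

Fix $\theta$ as in Lemma \ref{fixed}. Let $\rho=R(i\pi/2)$, and define
\[
\Omega=\rho^{-1}\Omega_{\theta},\qquad
u(X)=\frac{u_{\theta}(\rho X)}{\lambda\rho}\ \text{ in }\Omega,\qquad
u=0\ \text{ outside }\Omega.
\]
By Proposition \ref{bernoulli}, $u$ is a smooth solution of \eqref{free}. It
satisfies (I) and \eqref{mono}, and $\Omega\cap\{z=0\}$ is the disk $\{r<1\}$.

\begin{lemma}
\label{gradient}$|\nabla u|\leq1$ in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} and $[f]=[\tilde{f}]\leq M$,
\[
|\nabla U_{\theta}|(\xi+i\eta)\leq C|\nabla U_{\theta}|(\xi+i\pi/2)
=C\lambda|F'(\xi+i\pi/2)|\leq C\lambda|F'(\xi+i\eta)|.
\]
So $\nabla u$ is bounded. The function $v=(|\nabla u|^{2}-1)^{+}$, extended by
zero outside $\Omega$, is bounded, continuous and subharmonic in
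$\mathbb{R}^{n}$. It vanishes on $\{z=0,\ r\geq1\}$. Applying (C) in the two
sets $\{\pm z>0,\ |X|>1\}$, we get $v\leq(\sup v)|X|^{2-n}$ there. Thus
$v\rightarrow0$ at infinity, and $v\equiv0$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parametrize the half $z\geq0$ of the meridian curve of $\partial\Omega$ by arc
length $\sigma\in[0,\infty)$, starting from $(r,z)=(1,0)$. Regard $\theta$ as
a function of $\sigma$, so that $\theta(0)=0$ and $0\leq\theta\leq\pi/2$. In the
coordinates $(r,z)$, the unit tangent and the inner unit normal are
\[
e=(r_{\sigma},z_{\sigma})=(\sin\theta,\cos\theta),\qquad
\nu=\nabla u=(-\cos\theta,\sin\theta).
\]
Differentiating the second identity along the curve gives
$u_{ee}=\theta_{\sigma}$. Hence $\Delta u=0$ becomes
\begin{equation}
\theta_{\sigma}-\frac{m\cos\theta}{r}=-u_{\nu\nu}
=-\frac{1}{2}\partial_{\nu}|\nabla u|^{2}>0. \label{H}
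\end{equation}
The inequality is Hopf's lemma: $|\nabla u|^{2}$ is subharmonic, vanishes at
the origin, and attains its maximum at every point of $\partial\Omega$ by
Lemma \ref{gradient}.

By \eqref{H}, $\theta$ is strictly increasing. So $0<\theta<\pi/2$ for
$\sigma>0$, and $r$ increases strictly from $1$ to $\infty$. The curve is
therefore a graph $z=g(r)$ over $[1,\infty)$, with $g(1)=0$ and
$g'=\cot\theta$. By \eqref{zero}, $\Omega$ has the form stated in (II). Using
\eqref{H} again,
\[
\frac{d}{d\sigma}(r^{m}\cos\theta)
=r^{m}\sin\theta\Big(\frac{m\cos\theta}{r}-\theta_{\sigma}\Big)\leq0.
\]
Thus $r^{m}\cos\theta$ decreases from $1$ to a limit $\kappa\geq0$. In
particular $\sin\theta\rightarrow1$, and
\[
r^{n-2}g'(r)=\frac{r^{m}\cos\theta}{\sin\theta}\rightarrow\kappa
\quad\text{as }r\rightarrow\infty.
\]
This completes the proof of (II).

By \eqref{mono}, $\partial_{z}u$ and $-\partial_{x_{1}}u$ are nonnegative
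harmonic functions in the connected sets $\Omega\cap\{z>0\}$ and
$\Omega\cap\{x_{1}>0\}$, respectively. Neither vanishes identically, because
$(u_{r},u_{z})=(-\cos\theta,\sin\theta)$ on the upper half of the free
boundary. The strong maximum principle gives (III).
\end{proof}

\begin{remark}
For $n=2$ we have $A\equiv1$, so $U_{\theta}=\cosh\xi\cos\eta$ and
$\tilde{f}=\log(1+\cosh\zeta)$ for every $\theta$. The map $T$ is then
constant, with value $\arctan\sinh\xi$. Its fixed point gives
$F=\frac{1}{2}(\zeta+\sinh\zeta)$, which is the solution \eqref{hairpin} up to
scaling.
\end{remark}

\end{document}
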